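\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}
\newcommand{\qedd}{\hfill\ensuremath{\Box}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\overline{\mathbb{E}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{\scshape\large BOUNDED GAPS BETWEEN PRIMES THAT ARE SUMS OF TWO SQUARES PLUS A CONSTANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all but finitely many integers $b$, there are bounded gaps between primes of the form $x^2+y^2+b$. Both the size of the gaps and the number of exceptional $b$ are bounded by an absolute constant. For $b\neq 0$ these primes have relative density zero, and detecting them is a sieve problem of dimension $\frac32$, which is too large for a direct use of the Maynard--Tao sieve. We also show that, for all but finitely many $b$, the integers that are infinitely often a difference of two such primes have positive upper density. The main new tool is a transference result for four-point correlations of sums of two squares with fixed shifts.
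\end{abstract}

\section{Introduction}

For an integer $b$, let $\mathscr{P}_b$ consist of the primes that can be written as $x^2+y^2+b$. Our main result concerns the gaps in these sets.

\begin{theorem}\label{theo_gaps}
There is an absolute constant $R$ such that, for every integer $b$ with at most $R$ exceptions, there are infinitely many pairs $p,p'\in\mathscr{P}_b$ with $0<p'-p\leq R$.
\end{theorem}

Let $b\neq 0$. The infinitude of $\mathscr{P}_b$ goes back to the dispersion method of Linnik \cite{linnik}. Iwaniec \cite{iwaniec72}, \cite{iwaniec74} showed that $\mathscr{P}_b$ has $\asymp X(\log X)^{-3/2}$ elements up to $X$, and an asymptotic formula has recently been obtained by Jiang, Lau and L\"u \cite{jll} for $b=1$ and by Hughes \cite{hughes} in general. Following work of Matom\"aki \cite{matomaki}, Ter\"av\"ainen \cite{teravainen} solved the ternary and the almost all binary Goldbach problems in $\mathscr{P}_1$ and found three term progressions in this set. Sun and Pan \cite{sunpan} found progressions of any length. Each of these additive problems has at least two long variables. A pair of primes at a bounded distance has only one, and for such problems much less is known. The closest result that we are aware of is due to Nath and Xie \cite{nathxie}, who found infinitely many $p\in\mathscr{P}_1$ for which $p+2$ has a bounded number of prime factors.

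Theorem \ref{theo_gaps} is a consequence of the following statement, in which the differences may be drawn from any large set.

\begin{theorem}\label{theo_tuples}
There is an absolute constant $R$ such that, if $\mathcal{H}$ and $\mathcal{B}$ are any two sets of $R$ integers, then
\begin{align*}
\sum_{b\in\mathcal{B}}\ \sum_{\substack{h,h'\in\mathcal{H}\\ h\neq h'}}
|\{1\leq n\leq X:\ n+h\in\mathscr{P}_b,\ n+h'\in\mathscr{P}_b\}|\geq X^{1-o(1)}.
\end{align*}
\end{theorem}

This also gives a weak form of de Polignac's conjecture for $\mathscr{P}_b$.

\begin{theorem}\label{theo_polignac}
Let $R$ be as in Theorem \ref{theo_tuples}. For every integer $b$ with at most $R$ exceptions, the positive integers that equal $p'-p$ for infinitely many pairs $p,p'\in\mathscr{P}_b$ have upper density at least $R^{-3}$.
\end{theorem}

We expect that there are no exceptional values of $b$, but we cannot prove this. The argument does not identify any particular $b\neq 0$ for which Theorem \ref{theo_gaps} holds, and the case $b=1$ remains open. We have not computed $R$, which would be enormous.

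Bounded gaps between primes were established by Zhang \cite{zhang}, building on \cite{gpy}, and by a different route by Maynard \cite{maynard} and Tao. The Maynard--Tao sieve has been applied to many subsets of the primes, for example in \cite{benatar}, \cite{cps}, \cite{maynard-dense} and \cite{thorner}, and McGrath \cite{mcgrath} applied it to sums of two squares. The difficulty with $\mathscr{P}_b$ can be seen heuristically as follows. If the level of distribution is shared among $k$ shifts, then a condition of sieve dimension $\kappa$ holds at a given shift with probability about $k^{-\kappa}$. For $\kappa=1$ a good choice of weights gains a factor $\log k$, and so the expected number of successes is large. For $\kappa=\frac32$ it is not.

We split the problem into two problems of dimension one. One set of Maynard--Tao weights produces many primes among $N+h_1,\ldots,N+h_k$. For given $i\neq j$, the condition that $N+h_i-b$ and $N+h_j-b$ are both sums of two squares has dimension $\frac12+\frac12$, so another set of weights can make the expected number of such $b$ large. Both things must happen for the same $N$, and for this we need to control the variance of the number of suitable $b$. That leads to four-point correlations of sums of two squares with fixed shifts, which we cannot evaluate. Instead we show that they agree with correlations of bounded functions. For bounded functions, the lower bound that we need follows from the positivity of a square.

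To make this comparison, we take $N=qt+u$, where $t$ is a long variable, $q$ has a very large number of divisors, and $u$ lies in a set of polylogarithmic size. We then have
\begin{align}\label{eq_idea}
N+s=(u+s)\Big(\frac{q}{u+s}\,t+1\Big).
\end{align}
For a suitable set of $u$, whether $N+s$ is a sum of two squares depends only on $t$ and $q/(u+s)$. So $u$ can be changed without affecting this property, provided that $q$ is dilated. The dilations belonging to different shifts $s$ commute, and this allows us to remove one shift after another by the Cauchy--Schwarz inequality.

Several ingredients come from earlier work. Factorizations such as \eqref{eq_idea} are classical; a related device appears in \cite{heathbrown}. Dilation invariance is the basis of the work on two-point correlations in \cite{tao}, \cite{hr} and \cite{openai}, although we use none of the results of those papers. The transference principle and the Cauchy--Schwarz argument with a pseudorandom majorant are due to Green and Tao \cite{greentao} (see also \cite{cfz}). Transference has been applied to the multiplicative structure of shifted primes in \cite{geometric}. The construction of dense models by convexity is due to Gowers \cite{gowers} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}. Our version of it uses products of only two dual functions, which lets us keep the level of the majorant fixed. Second moments with Maynard--Tao weights were used by Banks, Freiberg and Maynard \cite{bfm}.

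\subsection{Structure of the proofs}

In Section \ref{Sec: space} we choose the ranges of $t$, $q$ and $u$, and in Section \ref{Sec: sieve} we compute mean values of sieve weights. Section \ref{Sec: deduction} deduces all three theorems from three propositions. Proposition \ref{prop_f} supplies a function $f$ supported on sums of two squares whose pair correlations are almost as small as possible. Proposition \ref{prop_removal} says that sieve weights at other shifts do not affect correlations of functions like $f$. Proposition \ref{prop_model} is the transference result. We prove Proposition \ref{prop_removal} in Section \ref{Sec: removal}, in a more general form that is then used in Section \ref{Sec: transference} to prove Proposition \ref{prop_model}. Proposition \ref{prop_f} is proved in Section \ref{Sec: squares}, which does not depend on Sections \ref{Sec: removal} and \ref{Sec: transference}.

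\subsection{Notation}

The letter $p$ denotes a prime, $\mathbb{P}$ is the set of primes, and $\chi$ is the non-principal character modulo $4$. We write $\mu$, $\varphi$ and $\tau$ for the M\"obius, Euler and divisor functions, and $r_0(n)=\sum_{d\mid n}\chi(d)$, so that $n$ has $4r_0(n)$ representations as a sum of two squares. The height of a positive rational number is the larger of its numerator and denominator. The symbol $\E$ denotes a uniform average.

The variable $X$ tends to infinity. We define $T$, $L$, $Y$, $w$ and $W$ by
\begin{align*}
X=T\exp(L^{2/5}),\quad L=\log T,\quad Y=L^{1/10},\quad
w=\frac{\log L}{\log\log\log L},\quad W=8\prod_{2<p\leq w}p .
\end{align*}
Thus $W=L^{o(1)}$. We put $\delta=2^{-70}$. The parameters $\varepsilon,C,M,k,K,A,R$ are chosen in this order, and then $\mathcal{H}$ and $\mathcal{B}$ are fixed. The terms $o(1)$ and the exponents in $L^{O(1)}$ may depend on all of these, but they are uniform in the sets and functions that depend on $X$.

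\section{A family of arithmetic progressions}\label{Sec: space}

We use the Bombieri--Vinogradov theorem with the exceptional modulus removed (see the proof of \cite[Theorem 3.2]{maynard-dense}, or \cite[Section 7]{fgkmt}). There is a constant $c>0$ and, for each large $X$, a number $p_X$ that is either $1$ or a prime $\gg\log\log X$, such that
\begin{align}\label{eq_bv}
\sum_{\substack{d\leq X^{1/3}\\ (d,p_X)=1}}\ \max_{X'\leq X}\ \max_{(a,d)=1}
\Big|\pi(X';d,a)-\frac{\pi(X')}{\varphi(d)}\Big|\ll X\exp(-c\sqrt{\log X}).
\end{align}
Note that $(p_X,W)=1$, since $w=o(\log\log X)$.

\begin{lemma}\label{le_directions}
Let $k\geq 3$, $K\geq 2$ and $A\geq 1$ be integers. There is $R=R(k,K,A)$ with the following property. Let $\mathcal{H}$ and $\mathcal{B}$ be sets of $R$ integers, and let $X$ be large. Then there are sets $H\subset\mathcal{H}$ and $B\subset\mathcal{B}$ with $|H|=k$ and $|B|=K(k^2-k+1)$, a set $\mathcal{Y}\not\ni p_X$ of primes $p\equiv 1\pmod 4$ in $(Y^{1/2},Y]$, a set $U$ of at least $L^A$ integers in $[L,L^{O(1)}]$, and an integer $N_0$, for which the following hold. Put $S=H-B$, and let $\Gamma$ be the group of positive rationals that are composed of primes from $\mathcal{Y}$ and are $\equiv 1\pmod W$. Then

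(i) the $k+k|B|$ numbers $h$ and $h-b$, with $h\in H$ and $b\in B$, are distinct;

(ii) $u\equiv u'\pmod W$ and $(u+s)/(u'+s)\in\Gamma$ for all $u,u'\in U$ and $s\in S$;

(iii) no prime of $\mathcal{Y}$ divides $u+h$ for $u\in U$ and $h\in H$;

(iv) $(N_0+h,W)=1$ for $h\in H$, and for $s\in S$ the number $N_0+s$ is coprime to $W/8$ and is $\equiv 1$ or $2\pmod 8$.
\end{lemma}

\textbf{Proof.} Put $n=kK(k^2-k+1)$ and $W_0=8\prod_{2<p\leq n+k}p$. Choose subsets $\mathcal{H}'\subset\mathcal{H}$ and $\mathcal{B}'\subset\mathcal{B}$ of size at least $R/W_0$ that lie in single residue classes $h_0$ and $b_0$ modulo $W_0$. We will take $H\subset\mathcal{H}'$ and $B\subset\mathcal{B}'$, and then (iv) can be arranged. Indeed, modulo $8$ we let $N_0+h_0$ be whichever of $b_0+1$ and $b_0+2$ is odd. Modulo an odd prime dividing $W_0$ there are at most two classes to avoid, and modulo a larger prime there are at most $n+k$.

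Let $j=10A+2$ and $\eta=1/(jn)$. Let $\mathcal{Y}_0$ consist of the primes $p\equiv 1\pmod 4$ in $(Y^{1-\eta},Y]$ other than $p_X$. A positive integer up to $2Y^j$ has at most $j$ prime factors from $\mathcal{Y}_0$, counted with multiplicity. Let $\mathcal{D}$ be the set of integers in $(Y^j/2,Y^j]$ that have exactly $j$. A product $a$ of $j$ primes from $\mathcal{Y}_0$ has at least $Y^j/(3a)$ multiples in this interval, and $\sum_{p\in\mathcal{Y}_0}1/p\gg\eta$. Hence $\mathcal{D}$ has density at least $2\rho$ in the interval, where $\rho>0$ depends only on $j$ and $n$.

For $u\in(Y^j/2,Y^j]$, join $h\in\mathcal{H}'$ to $b\in\mathcal{B}'$ if $u+h-b\in\mathcal{D}$. On average over $u$, these bipartite graphs have density at least $\rho$. Choose $u$, then $k$ elements of $\mathcal{H}'$ and $n/k$ elements of $\mathcal{B}'$, all independently and uniformly. By H\"older's inequality, all $n$ edges are present with probability at least $\rho^n$. The probability that (i) fails is at most $(n+k)^2W_0/R$, which is less than $\rho^n/2$ for large $R$. So there are $H$ and $B$ satisfying (i) such that $u+S\subset\mathcal{D}$ for $\gg Y^j$ values of $u$.

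For each such $u$, at most $jn$ primes of $\mathcal{Y}_0$ divide $\prod_{s\in S}(u+s)$ and at most $jk$ divide $\prod_{h\in H}(u+h)$. By (i), no prime of $\mathcal{Y}_0$ divides both products when $X$ is large. A random subset of $\mathcal{Y}_0$ contains all primes of the first kind and none of the second with probability at least $2^{-j(n+k)}$. We can therefore fix $\mathcal{Y}\subset\mathcal{Y}_0$ for which this happens for $\gg Y^j$ values of $u$. These values satisfy (iii), and $u+s=c_sa_s$, where $a_s$ is a product of primes from $\mathcal{Y}$ and $c_s\leq Y^{1/n}$. There are at most $YW^{n+1}$ possibilities for the numbers $c_s$ and the residues of $u$ and the $a_s$ modulo $W$. The most popular possibility gives a set $U$ that satisfies (ii) and has at least $Y^{j-2}=L^A$ elements.\qedd

We fix these objects from now on. Put $E=\varphi(W)\lceil Y^2\rceil$, and let $\mathcal{Q}$ be the set of $q\in\Gamma$ in which every prime of $\mathcal{Y}$ has an exponent in $(E,2E]$. Its elements are integers with $\log q\leq Y^{3+o(1)}\leq L^{1/3}$. Since $\varphi(W)\mid E$, we have $|\mathcal{Q}|\geq E^{|\mathcal{Y}|}/\varphi(W)$. If $\beta\in\Gamma$ has height $L^{O(1)}$, then all its exponents are $O(1)$, and so
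\begin{align}\label{eq_folner}
|\beta\mathcal{Q}\,\triangle\,\mathcal{Q}|\ll|\mathcal{Y}|E^{|\mathcal{Y}|-1}=o(|\mathcal{Q}|).
\end{align}
The variable $t$ runs through the integers in $(T,2T]$ with $t\equiv N_0-u\pmod W$; this class is the same for all $u\in U$. The symbol $\E$ without a subscript is the average over $t$, $q\in\mathcal{Q}$ and $u\in U$. We put
\begin{align*}
N=qt+u,
\end{align*}
so that $N\equiv N_0\pmod W$ and $T<N\leq X/2$.

Let $\mathcal{P}_0$ be the union of $\mathcal{Y}$ and the set of primes dividing $W$, and let $n^{\flat}$ be the largest divisor of $n$ with no prime factor in $\mathcal{P}_0$. For a positive rational $\xi=a/c$ in lowest terms, put $\ell_\xi(t)=at+c$. Then
\begin{align}\label{eq_flat}
(N+s)^{\flat}=\ell_{q/(u+s)}(t)^{\flat}\qquad(s\in H\cup S).
\end{align}
We call $\xi$ a \emph{point} if $\xi=\gamma/(u+s)$ with $\gamma\in\Gamma$, $u\in U$ and $s\in H\cup S$. A list of points is \emph{separated} if they are distinct and their ratios have height $L^{O(1)}$.

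Suppose that $\xi=a/c$ and $\xi'=a'/c'$ are separated, with $\xi/\xi'=\alpha/\beta$ in lowest terms. Then $a^\flat=(a')^\flat=1$ and $c^\flat\leq L^{O(1)}$. The resultant $\Delta=ac'-a'c$ satisfies $\beta\Delta=a'c(\alpha-\beta)\neq 0$, so $|\Delta|^\flat\leq L^{O(1)}$. It follows that
\begin{align}\label{eq_resultant}
\sum_{p\mid\Delta,\ p\notin\mathcal{P}_0}\frac1p\ll\frac{\log L}{w\log w}=o(1).
\end{align}

\section{Mean values of sieve weights}\label{Sec: sieve}

Let $\mathcal{P}^{*}$ be the set of primes outside $\mathcal{P}_0\cup\{p_X\}$, and let $\mathcal{P}^{-}$ consist of its elements that are $\equiv-1\pmod 4$. Put
\begin{align*}
V=\prod_{p\in\mathcal{P}^{*}}\big(1-p^{-1-1/L}\big),\qquad
V_-=\prod_{p\in\mathcal{P}^{-}}\big(1-p^{-1-1/L}\big).
\end{align*}
For a fixed smooth $F:[0,\infty)\to\mathbb{R}$ supported on $[0,\theta_F]$, define
\begin{align*}
\lambda_F(n)=\sum_{\substack{d\mid n\\ p\mid d\Rightarrow p\in\mathcal{P}^{*}}}\mu(d)F\Big(\frac{\log d}{L}\Big),
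\end{align*}
and define $\lambda_F^{-}$ in the same way with $\mathcal{P}^{-}$. We may write $F(v)=\int_{\mathbb{R}}e^{-(1+i\alpha)v}\widehat F(\alpha)\,d\alpha$ for $v\geq 0$, with $\widehat F$ rapidly decreasing. Put
\begin{align*}
c_\kappa(F,G)=\iint\widehat F(\alpha)\widehat G(\alpha')
\frac{(1+i\alpha)^\kappa(1+i\alpha')^\kappa}{(2+i\alpha+i\alpha')^\kappa}\,d\alpha\,d\alpha'.
\end{align*}
Differentiation under the integral sign shows that $c_1(F,G)=\int_0^\infty F'G'$.

\begin{definition}\label{def_weight}
An \emph{elementary factor} is one of the functions
\begin{align*}
V^{-1}(\lambda_F\lambda_G)(\ell_\xi(t)),\qquad
V_-^{-2}(\lambda_F^-\lambda_G^-)(\ell_\xi(t)\ell_{\xi'}(t)),\qquad
V_-^{-1}(\lambda_F^-\lambda_G^-)(\ell_\xi(t)).
\end{align*}
Its \emph{length} is $\theta_F+\theta_G$. Its \emph{mean} is $c_1(F,G)$ in the first two cases and $c_{1/2}(F,G)$ in the third. For a product of elementary factors in which no point is used twice, we add the lengths and multiply the means; the empty product is allowed. A \emph{sieve weight} is a fixed linear combination of such products, each of length at most $8\delta$, that is nonnegative for all values of $t$ and of the points and has mean $1$.
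\end{definition}

A sieve weight \emph{at the shifts} $s\in S'\subset H\cup S$ is one evaluated at the points $q/(u+s)$. By \eqref{eq_flat}, it is a function of the numbers $N+s$. The next lemma is a variant of \cite[Lemma 4.1]{polymath}.

\begin{lemma}\label{le_mean}
Let $\Pi$ be a product of boundedly many elementary factors, of total length at most $\frac14$.

(i) We have $\E_t|\Pi|\ll L^{c}$, where $c$ depends only on the number of factors.

(ii) If the points in $\Pi$ are separated, then $\E_t\Pi$ is the mean of $\Pi$ plus $o(1)$.

(iii) Let $q\in\mathcal{Q}$, $u\in U$ and $h\in H$. If the points in $\Pi$ are $q/(u+s)$ with distinct shifts $s\neq h$, then $V^{-1}\E_t1_{\mathbb{P}}(N+h)\Pi$ is the mean of $\Pi$ plus $o(1)$.
\end{lemma}

\textbf{Proof.} Each form $\ell_\xi$ has exactly one root modulo each prime of $\mathcal{P}^{*}$. We expand the divisor sums and count $t$ in residue classes. The product of the divisors is at most $T^{1/4}$, so the total error is $O(T^{-1/2})$. Taking absolute values, we get (i) from $\prod_{p\leq T}(1+O(1/p))$ and $V,V_-\gg 1/L$.

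For (ii) we insert the Fourier representations of the functions $F$ and $G$. Writing $z=(1+i\alpha)/L$ and $z'=(1+i\alpha')/L$ for the variables of an elementary factor, we obtain the integral of an Euler product over $\mathcal{P}^{*}$ that is $\ll L^{O(1)}$. We may therefore restrict all variables to $|\alpha|,|\alpha'|\leq L^{1/2}$. If $p$ divides none of the resultants, then the roots modulo $p$ are distinct, and the Euler factor is
\begin{align}\label{eq_euler}
(1+O(p^{-2}))\prod\Big(1-\rho(p)\big(p^{-1-z}+p^{-1-z'}-p^{-1-z-z'}\big)\Big).
\end{align}
Here the product is over the elementary factors, and $\rho(p)$ is $1$, $2\cdot 1_{\mathcal{P}^-}(p)$ or $1_{\mathcal{P}^-}(p)$ in the three cases. At the other primes \eqref{eq_euler} holds with $O(1/p)$ in place of $O(p^{-2})$. By \eqref{eq_resultant} and since $w\to\infty$, the product of all these errors is $1+o(1)$.

Now use the pole of $\zeta(s)$ at $s=1$, the fact that $L(1,\chi)\neq 0$, and the bound $\sum_{p\notin\mathcal{P}^{*}}(\log p)/p\ll\log L$. For $\operatorname{Re}\zeta\geq 1$ and $|\zeta|\ll L^{1/2}$, they give
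\begin{align*}
\prod_{p\in\mathcal{P}^{*}}(1-p^{-1-\zeta/L})=(1+o(1))\zeta V,\qquad
\prod_{p\in\mathcal{P}^{-}}(1-p^{-1-\zeta/L})=(1+o(1))\zeta^{1/2}V_-.
\end{align*}
We apply this with $\zeta=Lz$, $Lz'$ and $L(z+z')$ and integrate, which proves (ii).

In (iii) we count primes $N+h$ in progressions modulo $qWd$, where $d\leq T^{1/4}$ is composed of primes from $\mathcal{P}^{*}$. These moduli are coprime to $p_X$. The residue classes are reduced, by parts (iii) and (iv) of Lemma \ref{le_directions} and because $0<|s-h|\leq w$. Each modulus occurs $\tau(d)^{O(1)}$ times, so \eqref{eq_bv} and the Cauchy--Schwarz inequality bound the total error by $T\exp(-c'\sqrt L)$ for some $c'>0$. The proportion of $t$ for which $N+h$ is prime is $(1+o(1))qW/(\varphi(qW)L)=(1+o(1))V$. In the remaining sum the local density $1/p$ is replaced by $1/(p-1)$, which does not change \eqref{eq_euler}.\qedd

We also need the functions of Maynard and Tao, with the second moment information used in \cite{bfm}. For a smooth function $F$ of $n$ variables and $r\in\{0,1,2\}$, put
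\begin{align*}
I_r(F)=\int_{[0,\infty)^{n-r}}
\Big(\frac{\partial^{n-r}F(0,\ldots,0,v_{r+1},\ldots,v_n)}{\partial v_{r+1}\cdots\partial v_n}\Big)^2dv_{r+1}\cdots dv_n .
\end{align*}

\begin{lemma}\label{le_maynard}
Let $\delta',\varepsilon'>0$. For every large enough $n$ there is a symmetric function $F$ of $n$ variables with $I_0(F)>0$ and
\begin{align*}
\frac{nI_1(F)}{I_0(F)}\geq\frac1{\varepsilon'},\qquad
\Big|\frac{I_0(F)I_2(F)}{I_1(F)^2}-1\Big|\leq\varepsilon'.
\end{align*}
It can be taken to be a finite linear combination of products $F_1(v_1)\cdots F_n(v_n)$ of smooth functions with $\theta_{F_1}+\cdots+\theta_{F_n}\leq\delta'$.
\end{lemma}

\textbf{Proof.} Let $\Theta=8/(\delta'\varepsilon')$, $c^2=\delta'/(4\Theta)$ and $a=c^2(1-e^{-\Theta})$. Let $\psi(v)=c/v$ on $[a,ae^\Theta]$ and $\psi(v)=0$ elsewhere. Then $\int\psi^2=1$, $\int v\psi(v)^2dv=\delta'/4$ and $(\int\psi)^2=2/\varepsilon'$. Put
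\begin{align*}
\Phi(v_1,\ldots,v_n)=1_{v_1+\cdots+v_n\leq\delta'/2}\prod_{i\leq n}\psi(nv_i).
\end{align*}
The law of large numbers for the density $\psi^2$ shows that, as $n\to\infty$,
\begin{align*}
\int\Big(\int\Phi\,dv_1\cdots dv_r\Big)^2dv_{r+1}\cdots dv_n\sim n^{-n-r}\Big(\int\psi\Big)^{2r}\qquad(r=0,1,2).
\end{align*}
Fix a large $n$. Approximate $\Phi$ in $L^2$ by a symmetric linear combination $\Phi_1$ of products of smooth functions, each product supported on a box inside $\{\sum v_i\leq\delta'\}$. Let $F(v)$ be the integral of $\Phi_1$ over $\prod_i[v_i,\infty)$. Then $I_r(F)$ is the integral displayed above with $\Phi_1$ in place of $\Phi$, and the lemma follows.\qedd

\section{Deducing the theorems from three propositions}\label{Sec: deduction}

The first proposition gives the function with which we count sums of two squares.

\begin{proposition}\label{prop_f}
For every $\varepsilon\in(0,\frac12)$ there is $C\geq 1$, depending only on $\varepsilon$, such that for large $X$ the following holds. There is a function $f:\mathbb{N}\to[0,C/V_-]$ such that $f(n)$ depends only on $n^\flat$, vanishes unless all prime factors of $n^\flat$ are $\equiv 1\pmod 4$, and satisfies
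\begin{align*}
\E f(N+s)\geq 1-\varepsilon,\qquad \E f(N+s)f(N+s')\leq 1+\varepsilon
\end{align*}
for all distinct $s,s'\in S$.
\end{proposition}

If $s\in S$ and $f(N+s)\neq 0$, then by Lemma \ref{le_directions} the number $N+s$ has no prime factor $\equiv-1\pmod 4$. So it is a sum of two squares.

Fix a smooth function $F_0$ supported on $[0,\delta]$ with $F_0(0)=1$ and $c_1(F_0,F_0)\leq 2/\delta$, and put $c_0=c_{1/2}(F_0,F_0)$. On the support of $f$ we have $\lambda^-_{F_0}=1$, so $f\leq C(\lambda_{F_0}^-)^2/V_-$. Taking averages shows that $c_0>0$. Hence
\begin{align*}
\nu(t,\xi)=\frac12+\frac{\lambda_{F_0}^-(\ell_\xi(t))^2}{2c_0V_-}
\end{align*}
is a sieve weight, of length $2\delta$.

By a \emph{family} $\phi$ we mean a collection of real functions $\phi_s(t,\xi)$, indexed by $s\in S$ and defined for all $t$ and all points $\xi$. We write
\begin{align*}
\phi[s]=\phi_s\Big(t,\frac{q}{u+s}\Big),\qquad
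\langle\phi,\psi\rangle=\E_{s\in S}\E\,\phi[s]\psi[s],\qquad
\|\phi\|=\langle\phi,\phi\rangle^{1/2}.
\end{align*}
We regard $\nu$, the constant $1$ and $f(\ell_\xi(t))$ as families that do not depend on $s$. Then $f[s]=f(N+s)$ by \eqref{eq_flat}. We have $1\leq 2\nu$ and, after increasing $C$, also $f\leq C\nu$.

From now on, $A$ is large enough in terms of $k$ and $K$.

\begin{proposition}\label{prop_removal}
Let $s_1,\ldots,s_r\in S$ be distinct, with $r\leq 4$, and let $\phi_1,\ldots,\phi_r$ be families that are $O(\nu)$. If $\omega$ is a sieve weight at shifts in $(H\cup S)\setminus\{s_1,\ldots,s_r\}$, then
\begin{align*}
\E\,\omega\,\phi_1[s_1]\cdots\phi_r[s_r]=\E\,\phi_1[s_1]\cdots\phi_r[s_r]+o(1).
\end{align*}
\end{proposition}

The four-point correlation that we need is
\begin{align*}
\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)=\E_{h\neq h'}\,\E_{b\neq b'}\,\E\,
\phi_1[h-b]\,\phi_2[h'-b]\,\phi_3[h-b']\,\phi_4[h'-b'],
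\end{align*}
where $h,h'\in H$ and $b,b'\in B$. Exchanging $h$ with $h'$ or $b$ with $b'$, we can move any argument of $\Lambda$ to the first place.

\begin{proposition}\label{prop_model}
Let $\varepsilon$ and $f$ be as in Proposition \ref{prop_f}. There is $M\geq 1$, depending only on $\varepsilon$, such that for large $X$ there are families $g,g'$ with $|g|,|g'|\leq M$ and

(i) $|\Lambda(f,f,f,f)-2\Lambda(f,f,g',g)+\Lambda(g',g,g',g)|\leq\varepsilon$;

(ii) $\|g'-g\|\,\|g\|\leq\varepsilon$;

(iii) $\Lambda(g-1,1,g-1,1)\leq 4\varepsilon$.
\end{proposition}

\textbf{Proof of Theorem \ref{theo_tuples} assuming Propositions \ref{prop_f}--\ref{prop_model}.} In this proof the implied constants are absolute. Let $\varepsilon$ be a small absolute constant, and let $C$ and $M$ be as above. By Lemma \ref{le_maynard} with $\delta'=\delta$, choose $k\geq 3$ and a function $F$ of $k$ variables whose integrals $I_r=I_r(F)$ satisfy
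\begin{align*}
m:=kI_1/I_0\geq 100M^2,\qquad I_0I_2\leq 2I_1^2.
\end{align*}
By the same lemma with $\delta'=\delta/k^2$, choose $K\geq(CM)^4/\varepsilon$ and a function $G$ of $K$ variables whose integrals $J_r=I_r(G)$ satisfy
\begin{align*}
m':=KJ_1/J_0\geq C^4/\varepsilon,\qquad|J_0J_2/J_1^2-1|\leq\varepsilon/C^4.
\end{align*}
This determines $A$ and then $R$. Given $\mathcal{H}$, $\mathcal{B}$ and a large $X$, we apply Lemma \ref{le_directions}, write $H=\{h_1,\ldots,h_k\}$, and take $f,g,g'$ from the propositions.

\emph{The weights.} Partition $B$ into sets $B_0$ and $B_{ij}$, one for each ordered pair $i\neq j$, all of size $K$. Define
\begin{align*}
\Psi&=\sum_{\substack{d_i\mid N+h_i\\ (1\leq i\leq k)}}\Big(\prod_i\mu(d_i)\Big)F\Big(\Big(\frac{\log d_i}{L}\Big)_{i}\Big),\\
\Psi_{ij}&=\sum_{\substack{d_b\mid(N+h_i-b)(N+h_j-b)\\ (b\in B_{ij})}}\Big(\prod_b\mu(d_b)\Big)G\Big(\Big(\frac{\log d_b}{L}\Big)_{b}\Big),
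\end{align*}
where the $d_i$ are composed of primes from $\mathcal{P}^{*}$ and the $d_b$ of primes from $\mathcal{P}^-$. By Lemma \ref{le_directions}(i) no shift is used twice, so
\begin{align*}
\omega=\frac{\Psi^2}{I_0V^k}\prod_{i\neq j}\frac{\Psi_{ij}^2}{J_0V_-^{2K}}
\end{align*}
is a sieve weight of length at most $4\delta$. It does not involve any shift $h-b$ with $b\in B_0$.

If we restrict $r\leq 2$ of the variables in $\Psi$ to equal $1$, then $\omega$ becomes $V^{-r}I_r/I_0$ times a sieve weight that no longer involves the corresponding shifts. The same holds for $\Psi_{ij}$, with the factor $V_-^{-2r}J_r/J_0$. Put $P_i=1_{\mathbb{P}}(N+h_i)$. When $P_i=1$, only $d_i=1$ contributes to $\Psi$. So Lemma \ref{le_mean} gives $\E\,\omega=1+o(1)$ and $\E\,\omega\sum_iP_i=m+o(1)$, and by the Cauchy--Schwarz inequality
\begin{align}\label{eq_pairs}
\E\,\omega\sum_{i\neq j}P_iP_j\geq m^2-m+o(1).
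\end{align}
Let $\omega_{ij}$ be the sieve weight obtained from $\omega$ by restricting to $d_i=d_j=1$, multiplying by $\lambda_{F_0}(N+h_i)^2\lambda_{F_0}(N+h_j)^2$, and normalizing. It has length at most $8\delta$, and
\begin{align}\label{eq_majorant}
\omega P_iP_j\leq\frac{I_2}{I_0}c_1(F_0,F_0)^2\omega_{ij}\leq\frac{8m^2}{\delta^2k^2}\,\omega_{ij}.
\end{align}

\emph{The variance.} Put
\begin{gather*}
Z_{ij}=\frac{V_-^2}{m'}\sum_{b\in B_{ij}}f[h_i-b]f[h_j-b],\qquad
a_i=\E_{b\in B_0}(g[h_i-b]-1),\\
D_{ij}'=\E_{b\in B_0}\,g'[h_i-b]g[h_j-b],\qquad
D_{ij}=\E_{b\in B_0}\,g[h_i-b]g[h_j-b].
\end{gather*}
We write $\EE$ for $\E$ followed by the average over all pairs $i\neq j$ and all partitions of $B$.

When $b\in B_{ij}$ and $f[h_i-b]f[h_j-b]\neq 0$, only $d_b=1$ contributes to $\Psi_{ij}$. After this restriction the weight does not involve $h_i-b$ or $h_j-b$, and Proposition \ref{prop_removal} applies. This gives
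\begin{align*}
\E\,\omega_{ij}Z_{ij}=\E_{b\in B_{ij}}\E f[h_i-b]f[h_j-b]+o(1)\leq 2.
\end{align*}
In $Z_{ij}^2$, the terms with $b=b'$ sum to at most $(C^2/m')Z_{ij}\leq\varepsilon Z_{ij}$. In the terms with $b\neq b'$ we have $d_b=d_{b'}=1$, so Proposition \ref{prop_removal} yields
\begin{align*}
\EE\,\omega_{ij}Z_{ij}^2=\Big(1-\frac1K\Big)\frac{J_0J_2}{J_1^2}\Lambda(f,f,f,f)+O(\varepsilon)
=\Lambda(f,f,f,f)+O(\varepsilon).
\end{align*}
In the last step we used $\Lambda(f,f,f,f)\leq C^4\Lambda(\nu,\nu,\nu,\nu)=C^4+o(1)$. In the same way,
\begin{align*}
\EE\,\omega_{ij}Z_{ij}D_{ij}'&=\Lambda(f,f,g',g)+o(1),\\
\EE\,\omega_{ij}(D_{ij}')^2&=\Lambda(g',g,g',g)+O(M^4/K),\\
\EE\,\omega_{ij}a_i^2&=\Lambda(g-1,1,g-1,1)+O(M^2/K),
\end{align*}
and the last formula also holds for $a_j$. By the Cauchy--Schwarz inequality and Proposition \ref{prop_removal} with $r=1$,
\begin{align*}
\EE\,\omega_{ij}|D_{ij}'-D_{ij}|\leq\|g'-g\|\,\|g\|+o(1).
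\end{align*}
Proposition \ref{prop_model}(i) now shows that $\EE\,\omega_{ij}(Z_{ij}-D_{ij}')^2\ll\varepsilon$. Put $e_{ij}=|Z_{ij}-D_{ij}|+|a_i|+|a_j|$. With parts (ii) and (iii) of that proposition, we conclude that
\begin{align}\label{eq_error}
\EE\,\omega_{ij}e_{ij}\ll\varepsilon^{1/2}.
\end{align}

\emph{Positivity.} We have
\begin{align*}
D_{ij}=1+a_i+a_j+\E_{b\in B_0}(g[h_i-b]-1)(g[h_j-b]-1).
\end{align*}
Since $\big(\sum_iP_i(g[h_i-b]-1)\big)^2\geq 0$ for each $b$, it follows that
\begin{align*}
\sum_{i\neq j}P_iP_jZ_{ij}\geq\sum_{i\neq j}P_iP_j-(M+1)^2\sum_iP_i-\sum_{i\neq j}P_iP_je_{ij}.
\end{align*}
We multiply by $\omega$ and average over $t,q,u$ and the partitions. By \eqref{eq_pairs}, \eqref{eq_majorant} and \eqref{eq_error}, for some partition
\begin{align*}
\E\,\omega\sum_{i\neq j}P_iP_jZ_{ij}\geq m^2-5M^2m-O(\delta^{-2}\varepsilon^{1/2}m^2)\geq\frac{m^2}{2},
\end{align*}
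provided that $\varepsilon$ is small enough.

Fix $q$ and $u$ for which the average over $t$ is at least $m^2/2$. By the divisor bound, the quantity being averaged is at most $X^{o(1)}$. So it is positive for $X^{1-o(1)}$ values of $t$, which give distinct integers $N\leq X$. For each of them there are $i\neq j$ and $b\in B$ such that $N+h_i$ and $N+h_j$ are prime, while $N+h_i-b$ and $N+h_j-b$ are sums of two squares.\qedd

\textbf{Proof of Theorems \ref{theo_gaps} and \ref{theo_polignac}.} Let $\mathcal{D}_b$ be the set of positive integers that are differences of infinitely many pairs from $\mathscr{P}_b$, and let $\mathcal{B}$ be any set of $R$ integers. Theorem \ref{theo_tuples} with $\mathcal{H}=\{d,2d,\ldots,Rd\}$ shows that, for every $d\geq 1$, one of $d,2d,\ldots,(R-1)d$ lies in $\bigcup_{b\in\mathcal{B}}\mathcal{D}_b$. Taking $d=1$, we see that $\mathcal{B}$ cannot consist of exceptions to Theorem \ref{theo_gaps}. Letting $d$ vary, we see that the union has lower density at least $R^{-2}$. Hence one of the sets $\mathcal{D}_b$ has upper density at least $R^{-3}$, and $\mathcal{B}$ cannot consist of exceptions to Theorem \ref{theo_polignac}.\qedd

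\section{Removing sieve weights by commuting dilations}\label{Sec: removal}

Fix $s_0\in S$. By a \emph{letter} we mean one of the following functions of $v=(u,u')\in U^2$:
\begin{align*}
\sigma_s(v)=\frac1{u+s}\quad(s\in H\cup S),\qquad
\sigma_s'(v)=\frac{u'+s_0}{(u+s_0)(u'+s)}\quad(s\in S\setminus\{s_0\}).
\end{align*}
The quotient of two distinct letters is a non-constant rational function. We call the letters other than the $\sigma_h$ with $h\in H$ \emph{movable}. By Lemma \ref{le_directions}(ii), the values of every letter are points, and a movable letter $\sigma$ satisfies $\sigma(v)/\sigma(v')\in\Gamma$ for all $v,v'\in U^2$.

Proposition \ref{prop_removal} is the special case of the next lemma in which only the letters $\sigma_s$ occur.

\begin{lemma}\label{le_cs}
Let $\tau_1,\ldots,\tau_r$ be distinct movable letters, with $r\leq 6$, and let $\phi_1,\ldots,\phi_r$ be real functions with $|\phi_i(t,\xi)|\leq\nu(t,\xi)$. Let $\omega$ be a sieve weight evaluated at points $q\sigma(v)$, where $\sigma$ runs through distinct letters other than the $\tau_i$. Then
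\begin{align}\label{eq_cs}
\E_t\,\E_{q\in\mathcal{Q}}\,\E_{v\in U^2}\,(\omega-1)\prod_{i=1}^r\phi_i(t,q\tau_i(v))=o(1).
\end{align}
\end{lemma}

\textbf{Proof.} A \emph{word} of length $n$ is a sequence $(\sigma^1,\ldots,\sigma^n)$ of letters. Given a constant $\kappa$, we attach to it the number
\begin{align*}
q\kappa\,\sigma^1(v_1)\cdots\sigma^n(v_n)\qquad(v_1,\ldots,v_n\in U^2).
\end{align*}
We consider averages over $t,q,v_1,\ldots,v_n$ of products with three kinds of factors: some $\phi_i$ at a word, $\nu$ at a word, and $\omega-1$ at a list of words. All the words in such a product will be distinct and will share the same $\kappa$. The left side of \eqref{eq_cs} is an average of this kind with $n=\kappa=1$.

We will apply the Cauchy--Schwarz inequality at most $63$ times. So we will always have $n\leq 64$, at most $2^{63}$ factors $\omega-1$, and at most $6\cdot 2^{63}$ other factors. The numbers attached to the words will be points, because they arise from values of letters by multiplication with elements of $\Gamma$. We begin with two observations.

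(a) The quotient of the numbers attached to two distinct words is a non-constant rational function of bounded degree in $2n$ variables, and it does not involve $q$. It equals $1$ for a proportion $O(1/|U|)$ of the tuples $(v_1,\ldots,v_n)$. Outside these tuples the points are separated. Since $(8\delta+12\delta)2^{63}<\frac14$, Lemma \ref{le_mean}(ii) then shows that any product of the weights $\nu$ and $\omega$ at our words has $t$-average $1+o(1)$. By Lemma \ref{le_mean}(i), the remaining tuples contribute $O(L^{c-A})$, where $c$ depends only on $k$ and $K$. We take $A>c$.

(b) We have $|\phi_i|\leq\nu$ and $|\omega-1|\leq\omega+1$. So by (a) and \eqref{eq_folner}, an average changes by $o(1)$ if $q$ is replaced by $\beta q$, where $\beta=\beta(v_1,\ldots,v_n)\in\Gamma$ has height $L^{O(1)}$.

Now let $\tau$ be a movable letter and $v$ one of the variables of an average $\mathcal{T}$. Suppose that every word with $\tau$ in the position of $v$ belongs to a factor of the first kind. Fix $v_*\in U^2$ and replace $q$ by $q\tau(v_*)/\tau(v)$. The factors with $\tau$ in the position of $v$ then no longer depend on $v$. Let $\Phi_0$ be the product of $\nu$ at their words, and let $\Phi_1$ be the product of all the other factors. By (a), the average of $\Phi_0$ is $1+o(1)$. Therefore the Cauchy--Schwarz inequality gives
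\begin{align*}
|\mathcal{T}|^2\leq(1+o(1))\,\E_{v',v''}\,\E'\,\Phi_0\,\Phi_1(v')\,\Phi_1(v'')+o(1),
\end{align*}
where $\E'$ is the average over the variables other than $v$. Next replace $q$ by $q\tau(v')\tau(v'')/\tau(v_*)^2$. The result is an average $\mathcal{T}'$ of our form, in which $v$ has been replaced by $v',v''$ and $\kappa$ by $\kappa/\tau(v_*)$. In the position of $v$ the words change by the rule
\begin{align}\label{eq_rule}
\tau\ \longmapsto\ (\tau,\tau),\qquad
\sigma\ \longmapsto\ (\sigma,\tau)\ \text{ and }\ (\tau,\sigma)\quad(\sigma\neq\tau).
\end{align}
In the first case the factor becomes $\nu$, and in the second it is duplicated. By \eqref{eq_rule} the new words are again distinct, so (b) justifies the second substitution. Thus $|\mathcal{T}|^2\leq\mathcal{T}'+o(1)$. We call this step \emph{doubling $v$ along $\tau$}.

We perform $r$ stages. At the start of stage $i$ there are $2^{i-1}$ variables, and the functions $\phi_1,\ldots,\phi_{i-1}$ have disappeared. Moreover, for each $l\geq i$, the letter $\tau_l$ occurs exactly once in the word of each factor $\phi_l$ and occurs nowhere else. These statements are true for $i=1$.

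In stage $i$ we double along $\tau_i$, one after another, the variables present at the start of the stage. This is allowed, because a doubling introduces $\tau_i$ only in the two new positions. In a position not yet treated, $\tau_i$ still occurs only in factors $\phi_i$. Each factor $\phi_i$ becomes $\nu$ when the position of its original letter $\tau_i$ is treated, so none is left at the end of the stage. The rule \eqref{eq_rule} preserves the statement about $\tau_l$ for $l>i$.

After $2^r-1\leq 63$ doublings we reach an average that contains only factors $\nu$ and $\omega-1$, with at least one of the latter. We expand the factors $\omega-1$. By (a) each resulting product has average $1+o(1)$, and the signs sum to zero. So the last average is $o(1)$, and hence so is the first.\qedd

\section{The transference result}\label{Sec: transference}

In this section we prove Proposition \ref{prop_model}. The \emph{dual} of three families $\phi_2,\phi_3,\phi_4$ is the family $D=D(\phi_2,\phi_3,\phi_4)$ defined for $s_0=h-b$ by
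\begin{align*}
D_{s_0}(t,\xi)=\E_{h'\neq h}\,\E_{b'\neq b}\,\E_{u'\in U}\prod_{i=2}^4(\phi_i)_{s_i}\Big(t,\xi\,\frac{u'+s_0}{u'+s_i}\Big),
\end{align*}
where $(s_2,s_3,s_4)=(h'-b,\,h-b',\,h'-b')$. Let $\mathcal{K}$ be the convex hull of the duals with $|\phi_i|\leq\nu$, and put $D^\nu=D(\nu,\nu,\nu)$. Then $\mathcal{K}=-\mathcal{K}$, and $|D|\leq D^\nu$ for all $D\in\mathcal{K}$.

\begin{lemma}\label{le_dual}
(i) If $\phi_1,\ldots,\phi_4$ are $O(\nu)$, then $\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)=\langle\phi_1,D(\phi_2,\phi_3,\phi_4)\rangle+o(1)$.

(ii) We have $\|D^\nu-1\|=o(1)$.

(iii) We have $\langle\nu,D^2\rangle=\|D\|^2+o(1)$ for all $D\in\mathcal{K}$.

(iv) If $|\phi_1|,|\phi_3|\leq\nu$ and $\phi_2,\phi_4$ are $O(1)$, then $|\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)|\leq 2\|\phi_2\|\,\|\phi_4\|+o(1)$.
\end{lemma}

\textbf{Proof.} For (i), expand the inner product and replace $q$ by $q(u+s_0)/(u'+s_0)$. The variable $u$ disappears and we obtain $\Lambda$. The four points are separated, so the error is $o(1)$ by \eqref{eq_folner} and Lemma \ref{le_mean}(ii).

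Next let $D$ and $D'$ be two duals of families bounded by $\nu$, defined with variables $u'$ and $u''$. Expand $\langle\nu-1,DD'\rangle$, make the same substitution, and rename $(u',u'')$ as $v=(u,u')$. Now $\nu-1$ is evaluated at $q\sigma_{s_0}(v)$. The factors of $D$ are evaluated at $q\sigma_s(v)$ for three distinct $s\neq s_0$, and those of $D'$ at $q\sigma'_s(v)$ for three distinct $s\neq s_0$. The seven letters are distinct, so the substitution costs $o(1)$ by observation (b) in the proof of Lemma \ref{le_cs}. That lemma with $r=6$ gives $\langle\nu-1,DD'\rangle=o(1)$, and (iii) follows by linearity. The same expansion and observation (a) show that $\langle D^\nu,D^\nu\rangle$ and $\langle D^\nu,1\rangle$ are $1+o(1)$, which is (ii).

Finally, by the Cauchy--Schwarz inequality and $1\leq 2\nu$,
\begin{align*}
|\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)|^2\leq 4\Lambda(\nu,\phi_2^2,\nu,\nu)\,\Lambda(\nu,\nu,\nu,\phi_4^2).
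\end{align*}
By (i) and (ii), the last two factors are $\|\phi_2\|^2+o(1)$ and $\|\phi_4\|^2+o(1)$.\qedd

\textbf{Proof of Proposition \ref{prop_model}.} Here the implied constants depend only on $C$. The seminorm $\|\cdot\|$ involves only finitely many values of a family, and the image of $\mathcal{K}$ in the corresponding Euclidean space is compact. For a fixed $\lambda\geq 1$, let $G_\lambda$ be an element of $\lambda\mathcal{K}$ closest to $f$, and put
\begin{align*}
e(\lambda)=\|f\|^2-\|f-G_\lambda\|^2=2\langle f,G_\lambda\rangle-\|G_\lambda\|^2.
\end{align*}
This is nonnegative and nondecreasing in $\lambda$. By Lemma \ref{le_dual}(iii),
\begin{align*}
\langle f,G_\lambda\rangle\leq C\langle\nu,1\rangle^{1/2}\langle\nu,G_\lambda^2\rangle^{1/2}=C\|G_\lambda\|+o(1).
\end{align*}
Hence $e(\lambda)\leq 2C^2$ for large $X$. The point is that this bound does not depend on $\lambda$.

The closest point property says that $\langle f-G_\lambda,\psi-G_\lambda\rangle\leq 0$ for all $\psi\in\lambda\mathcal{K}$. It implies that
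\begin{align}\label{eq_projection}
\|G_\lambda\|^2\leq e(\lambda),\qquad\|G_{\lambda'}-G_\lambda\|^2\leq e(\lambda')-e(\lambda)\quad(\lambda'\geq\lambda),
\end{align}
and also that, for $D\in\mathcal{K}$,
\begin{align*}
\lambda|\langle f-G_\lambda,D\rangle|\leq\langle f-G_\lambda,G_\lambda\rangle\leq e(\lambda)/2\leq C^2.
\end{align*}
Let $g_\lambda$ be $G_\lambda$ truncated to the range $[-2\lambda,2\lambda]$. Then $|G_\lambda-g_\lambda|\leq\lambda|D^\nu-1|$, so $\|G_\lambda-g_\lambda\|=o(1)$. Thus \eqref{eq_projection} holds for the $g_\lambda$ up to $o(1)$. By parts (i) and (ii) of Lemma \ref{le_dual}, for fixed $M_2,M_3,M_4\geq 1$ we get
\begin{align}\label{eq_uniform}
\Lambda(f-g_\lambda,\phi_2,\phi_3,\phi_4)\ll\frac{M_2M_3M_4}{\lambda}\qquad\text{whenever }|\phi_i|\leq M_i\nu .
\end{align}
The same holds with $f-g_\lambda$ in any other place.

Let $\eta>0$ be small in terms of $\varepsilon$ and $C$. We claim that there are $\lambda_1,\ldots,\lambda_4$, bounded in terms of $\eta$ and $C$, such that
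\begin{align}\label{eq_levels}
\lambda_1\geq\frac1\eta,\qquad\lambda_{i+1}\geq\lambda_i^4,\qquad
e(\lambda_4)-e(\lambda_1)\leq\eta,\qquad e(\lambda_4)-e(\lambda_2)\leq\frac{\eta}{\lambda_1^2}.
\end{align}
Put $\mu_n=\eta^{-4^n}$, $n_0=0$ and $n_{l+1}=n_l+2\lceil\mu_{n_l}^2\rceil+1$. For some $l\leq 2C^2/\eta$ we have $e(\mu_{n_{l+1}})-e(\mu_{n_l})\leq\eta$, and we take $\lambda_1=\mu_{n_l}$. The range from $n_l+1$ to $n_{l+1}$ consists of $\lceil\lambda_1^2\rceil$ steps of length two. Along one of them, say from $n$ to $n+2$, the function $e$ increases by at most $\eta/\lambda_1^2$. The choice $(\lambda_2,\lambda_3,\lambda_4)=(\mu_n,\mu_{n+1},\mu_{n+2})$ proves the claim.

Write $g_i=g_{\lambda_i}$. We take $g=g_1$ and $g'=g_2$, which are bounded in terms of $\eta$ and $C$, and hence in terms of $\varepsilon$. By \eqref{eq_projection} and \eqref{eq_levels}, $\|g'-g\|\,\|g\|\ll\eta^{1/2}$, which gives (ii).

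Let $a\in\{1,2\}$ and $|\phi|\leq M_0\nu$, where $1\leq M_0\ll\lambda_1$. In $\Lambda(\phi,f-g_a,\phi,f-g_a)$ we replace the first $f$ by $g_3$ and then the second $f$ by $g_4$. By \eqref{eq_uniform}, the error is $\ll M_0^2(\lambda_2/\lambda_3+\lambda_3/\lambda_4)\ll\eta$. Lemma \ref{le_dual}(iv) and \eqref{eq_projection} then give
\begin{align}\label{eq_twice}
\Lambda(\phi,f-g_a,\phi,f-g_a)\ll M_0^2\big(e(\lambda_4)-e(\lambda_a)\big)+\eta.
\end{align}

The expression in (i) is the absolute value of
\begin{align*}
\Lambda(f,f-g_1,f,f-g_1)+2\Lambda(f,f-g_1,f-g_2,g_1)+\Lambda(f-g_2,g_1,f-g_2,g_1).
\end{align*}
The first term is $\ll\eta$ by \eqref{eq_twice} with $a=1$ and $M_0=C$. The second is $\ll\lambda_1^2/\lambda_2\leq\eta$ by \eqref{eq_uniform}. The third is $\ll\eta$ by symmetry and \eqref{eq_twice} with $a=2$ and $M_0=4\lambda_1$. This proves (i).

Lastly,
\begin{align*}
\Lambda(g-1,1,g-1,1)={}&\Lambda(f-1,1,f-1,1)-2\Lambda(f-g_1,1,f-1,1)\\
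&+\Lambda(f-g_1,1,f-g_1,1).
\end{align*}
The first term on the right is at most $3\varepsilon$ by Proposition \ref{prop_f}. The other two are $\ll\eta$ by \eqref{eq_uniform} and \eqref{eq_twice}. This proves (iii).\qedd

\section{Pair correlations of sums of two squares}\label{Sec: squares}

It remains to prove Proposition \ref{prop_f}. We need a version of Estermann's formula \cite{estermann} that is uniform in the coefficients, and we derive it from a theorem of Tolev \cite{tolev}. If $\eta_a(d)$ is the number of solutions of $x^2+y^2\equiv a\pmod d$, then for $Z\geq 2$
\begin{align}\label{eq_tolev}
\sum_{\substack{n\leq Z\\ n\equiv a\ (\mathrm{mod}\ d)}}r_0(n)=\frac{\pi\eta_a(d)}{4d^2}Z
+O\big((d^{1/2}+Z^{1/3})(a,d)^{1/2}\tau(d)^4\log^4Z\big).
\end{align}
For odd $p$, the distribution of $x^2+y^2$ on the $p$-adic integers $\mathbb{Z}_p$ has density
\begin{align*}
\rho_p(n)=\Big(1-\frac{\chi(p)}p\Big)\sum_{j\geq 0}\chi(p)^j1_{p^j\mid n}
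\end{align*}
with respect to Haar measure. For $p=2$ the density equals $2$ on $1+4\mathbb{Z}_2$. So if $4\mid d$ and $a\equiv 1\pmod 4$, then $\eta_a(d)/d$ is twice the product over odd $p$ of the average of $\rho_p$ on $a+d\mathbb{Z}_p$.

\begin{lemma}\label{le_estermann}
There is an absolute constant $c>0$ with the following property. Let $\ell_1,\ell_2$ be non-proportional linear polynomials with positive leading coefficients. Suppose that their coefficients are integers of absolute value at most $Z^c$ and that all their values are $\equiv 1\pmod 4$. Then, for $r\in\{1,2\}$ and large $Z$,
\begin{align*}
\sum_{Z<n\leq 2Z}\ \prod_{i\leq r}r_0(\ell_i(n))=\Big(\frac\pi2\Big)^rZ\prod_{p>2}\int_{\mathbb{Z}_p}\prod_{i\leq r}\rho_p(\ell_i(n))\,dn+O(Z^{1-c}).
\end{align*}
\end{lemma}

\textbf{Proof.} The case $r=1$ follows at once from \eqref{eq_tolev}. Let $r=2$, let $A_1,A_2$ be the leading coefficients, and let $\Delta$ be the resultant. For $m\equiv 1\pmod 4$ we have $r_0(m)=2\sum_{d\mid m,\,d<\sqrt m}\chi(d)$, up to an error at most $1$ when $m$ is a square. We apply this to $m=\ell_2(n)$.

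For a given odd $d$, the conditions $d\mid\ell_2(n)$ and $d^2<\ell_2(n)$, if soluble, restrict $n$ to an interval and to a residue class modulo $d'=d/(d,A_2)$. Then $\ell_1(n)$ runs through a class $a$ modulo $A_1d'$ with $(a,A_1d')\leq A_1|\Delta|$. Applying \eqref{eq_tolev} for each $d$, we find that the sum equals
\begin{gather*}
\pi\int_Z^{2Z}\sum_{d<\sqrt{\ell_2(v)}}\chi(d)\beta(d)\,dv+O(Z^{5/6+O(c)}),\\
\text{where}\quad\beta(d)=\prod_{p>2}\int_{\mathbb{Z}_p}\rho_p(\ell_1(n))1_{\ell_2(n)\in d\mathbb{Z}_p}\,dn .
\end{gather*}
Write $\sum_d\chi(d)\beta(d)d^{-s}=L(1+s,\chi)\sum_d\gamma(d)d^{-s}$. The Euler factor of the last series is $1-p^{-2-s}$ when $p\nmid A_1A_2\Delta$. At any other odd prime, if $p^j$ and $p^l$ are the exact powers dividing $d$ and $A_1A_2$, the local integral in $\beta(d)$ is $\ll(j+l+1)p^{l-j}$. Hence $\sum_d|\gamma(d)|d^{1/2}\ll Z^{O(c)}$. It follows that the sum over $d$ can be completed with an error $O(Z^{-1/4+O(c)})$. The complete sum is
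\begin{align*}
L(1,\chi)\sum_d\gamma(d)=\frac\pi4\prod_{p>2}\int_{\mathbb{Z}_p}\rho_p(\ell_1(n))\rho_p(\ell_2(n))\,dn,
\end{align*}
and the lemma follows when $c$ is small enough.\qedd

\textbf{Proof of Proposition \ref{prop_f}.} Let $\theta>0$ be small in terms of $\varepsilon$, and put $z=T^\theta$. Let $\mathcal{A}$ be the set of square-free $a\leq z$ whose prime factors are $\equiv 1\pmod 4$ and lie outside $\mathcal{P}_0$. Put $f_0(n)=r_0(m)$ if $n^\flat=am\leq T^2$, where $a\in\mathcal{A}$ and all prime factors of $m$ exceed $z$. Otherwise put $f_0(n)=0$. The factorization is unique, and $0\leq f_0\leq 2^{2/\theta}$. Define
\begin{align*}
\mathfrak{m}=\frac\pi2\prod_{2<p\leq z}\Big(1-\frac{\chi(p)}p\Big)\prod_{\substack{p\leq z\\ p\notin\mathcal{P}_0}}\Big(1-\frac1p\Big),\qquad
\mathfrak{M}=\mathfrak{m}\sum_{a\in\mathcal{A}}\frac1a .
\end{align*}
Consider the square-free products $a$ of primes $p\leq z^{1/10}$ with $p\equiv 1\pmod 4$ and $p\notin\mathcal{P}_0$, weighted by $1/a$. The mean of $\log a$ is at most $\frac1{10}\log z+O(1)$, so at least half of the weight lies on $\mathcal{A}$. By Mertens' theorem we get $\mathfrak{M}\gg V_-$, with an absolute constant.

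Fix $q$ and $u$, and write $t=t_0+Wn$ with $0\leq t_0<W$. For $s\in S$, the part of $N+s$ composed of primes from $\mathcal{P}_0$ does not depend on $n$. This follows from Lemma \ref{le_directions}(iv) and from the fact that every prime of $\mathcal{Y}$ divides $q$ to a higher power than it divides $u+s$. Hence $(N+s)^\flat=\ell_s(n)$ is a linear polynomial with coefficients $T^{o(1)}$. Its values are $\equiv 1\pmod 4$, and the primes dividing its leading coefficient are exactly those in $\mathcal{P}_0$. For $s\neq s'$ the resultant of $\ell_s$ and $\ell_{s'}$ is a non-zero divisor of $qW(s-s')$, so all its prime factors lie in $\mathcal{P}_0$.

For $a\in\mathcal{A}$, restrict $n$ to the class in which $a\mid\ell_s(n)$, and put $m=\ell_s(n)/a$. We sift $m$, weighted by $r_0(m)$, by the primes $p\leq z$ outside $\mathcal{P}_0$. Lemma \ref{le_estermann}, applied in residue classes, gives level of distribution $T^{c/10}$ with a power saving and a multiplicative density of bounded dimension. Since $\rho_p$ has integral $1$ and equals $1-\chi(p)/p$ on units, the fundamental lemma \cite[Lemma 6.3]{ik} shows that $a$ contributes $(1+O(\varepsilon_1))\mathfrak{m}/a$ to $\E_tf_0(N+s)$. Here $\varepsilon_1=e^{-c/(10\theta)}$. Thus
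\begin{align}\label{eq_first}
\E_tf_0(N+s)=(1+O(\varepsilon_1))\mathfrak{M}.
\end{align}

For two shifts, let $a\mid\ell_s(n)$ and $a'\mid\ell_{s'}(n)$ with $a,a'\in\mathcal{A}$. This forces $(a,a')=1$ and puts $n$ in one class modulo $aa'$. Let $m$ and $m'$ be the quotients. We sift $mm'$, weighted by $r_0(m)r_0(m')$, in the same way. The local factor at $p$ is $(1-\chi(p)/p)^2$ times
\begin{align*}
1\quad(p\in\mathcal{P}_0),\qquad 1-\frac1p\quad(p\mid aa'),\qquad 1-\frac2p\quad(\text{other }p\leq z),
\end{align*}
and it is $1+O(p^{-2})$ for $p>z$. So the pair $a,a'$ contributes at most $(1+O(\varepsilon_1))\mathfrak{m}^2/(\varphi(a)\varphi(a'))$. The set $\mathcal{A}$ is closed under taking divisors, so
\begin{align*}
\sum_{a\in\mathcal{A}}\frac1{\varphi(a)}\leq\prod_{p>w}\Big(1+\frac1{p(p-1)}\Big)\sum_{a\in\mathcal{A}}\frac1a=(1+o(1))\sum_{a\in\mathcal{A}}\frac1a .
\end{align*}
Therefore
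\begin{align}\label{eq_second}
\E_tf_0(N+s)f_0(N+s')\leq(1+O(\varepsilon_1))\mathfrak{M}^2.
\end{align}

Finally, let $f(n)=f_0(n)/\mathfrak{M}$ if all prime factors of $n^\flat$ are $\equiv 1\pmod 4$, and $f(n)=0$ otherwise. Then $f\ll 2^{2/\theta}/V_-$. If $f(N+s)\neq f_0(N+s)/\mathfrak{M}$, then $p^2\mid N+s$ for some prime $p>z$. This happens for a proportion $O(1/z+WX^{1/2}/T)$ of the values of $t$, which changes the mean by $o(1)$. The proposition now follows from \eqref{eq_first} and \eqref{eq_second} when $\theta$ is small enough.\qedd

This completes the proofs of Theorems \ref{theo_gaps}, \ref{theo_tuples} and \ref{theo_polignac}.

\end{document}
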